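\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Complexity of Unconstrained $L_q$-$L_p$ Minimization:\\ A Short Proof by Exact Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ge, Wang and Ye proved that minimizing $\|Ax-b\|_q^q+\lambda\|x\|_p^p$ is strongly NP-hard for all fixed $0\le p<1$, $q\ge1$ and $\lambda>0$, and that smoothing the penalty does not change this. We derive both statements from one observation. Let $A$ be the incidence matrix of a family of triples, and let $b$ be a suitable constant vector. If the family contains an exact cover, then the support of every global minimizer is one. The proof needs no derivatives, no uniqueness lemma, no rescaling and no number partitioning problem.
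\end{abstract}

\section{Introduction}

This note concerns the $L_q$-$L_p$ minimization problem
\begin{equation}\label{plain}
\begin{array}{cc}
\mbox{Minimize}_x & \|Ax-b\|_q^q+\lambda\|x\|_p^p
\end{array}
\end{equation}
and its smoothed version
\begin{equation}\label{smooth}
\begin{array}{cc}
\mbox{Minimize}_x & f(x):=\|Ax-b\|_q^q+\lambda\sum_{j=1}^n(|x_j|+\epsilon)^p.
\end{array}
\end{equation}
The input consists of $A\in R^{m\times n}$ and $b\in R^m$, and the parameters $p,q,\lambda,\epsilon$ are fixed. For $q=2$, the minimizers of (\ref{plain}) are the bridge estimators of \cite{Frank}, which are used with $p<1$ to fit linear models having few nonzero coefficients.

Chen, Ge, Wang and Ye \cite{CGWY} showed that, for all $q\ge1$ and $\lambda>0$, problem (\ref{plain}) is strongly NP-hard when $0\le p<1$, and so is problem (\ref{smooth}) when $0<p<1$ and $\epsilon>0$. Theirs is the shortest earlier proof of the full result that we know. It rescales the problem to $\lambda=1/2$ and shows, by counting stationary points, that a certain function of one variable has a unique minimizer. It then encodes the partition and 3-partition problems with two families of residuals, and repeats the argument for (\ref{smooth}). The result was later extended to general concave penalties, other losses and approximate solutions \cite{CGWWYY,CYW}. The proof for the $L_q$ loss in \cite{CGWWYY} again starts from 3-partition, and two of its five lemmas establish the uniqueness of a scalar minimizer.

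A second line of work starts from exact cover by 3-sets. Natarajan \cite{Natarajan} used the incidence matrix of that problem to prove the NP-hardness of
\[
\begin{array}{cc}
\mbox{Minimize} & \|x\|_0\\
\mbox{Subject to} & \|Ax-b\|_2\le\delta.
\end{array}
\]
Huo and Chen \cite{Huo} reduced exact cover to penalized least squares for a class of penalties that includes $L_0$, hard thresholding and SCAD, and they also treated least absolute deviations. Nguyen, Soussen, Idier and Djermoune \cite{Nguyen} adapted Natarajan's construction to the case $p=0$, $q=2$ of (\ref{plain}).

Our proof borrows from both lines. The matrix is Natarajan's. We divide the penalty of each triple among its three elements, a device that, to our recollection, already occurs in \cite{Huo}. The use of subadditivity to bound a block of the objective by a one-variable minimum is from \cite{CGWY}. What we add is the observation that, when these are combined, the cover can be read from the support of a minimizer. The sizes of its nonzero entries never have to be determined or compared. This removes the uniqueness lemma, the rescaling and the second family of residuals, and one argument serves for all $p,q,\lambda$ and $\epsilon$. It also bypasses the strong NP-hardness of 3-partition, whose standard proof \cite{Garey} is itself a two-step reduction from a special case of exact cover.

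Section 2 contains the whole proof. Section 3 is a supplement, which shows that the reduction survives when minimizers are computed only to finite precision.

Throughout, $0^0=0$ and $t^0=1$ for $t>0$, so that (\ref{plain}) is the case $\epsilon=0$ of (\ref{smooth}). The support of $x$ is $\{j: x_j\ne0\}$. A problem is strongly NP-hard if it remains NP-hard when the numbers in its input are written in unary. As in \cite{CGWY}, solving (\ref{smooth}) means finding a global minimizer. One always exists: for $p>0$ the function $f$ is continuous and coercive, and for $p=0$ it suffices to minimize the residual on each of the finitely many coordinate subspaces.

\section{The $L_q$-$L_p$ problem and its smoothed version are strongly NP-hard}

When $p>0$ and $q>1$, the penalty shrinks the nonzero entries of a minimizer by amounts that have no convenient formula. We therefore reduce from a problem whose solutions can be recognized from a support alone. An instance of \emph{exact cover by 3-sets} (X3C) consists of a set $\{1,\ldots,m\}$ and three-element subsets $S_1,\ldots,S_n$ of it. The question is whether there is an \emph{exact cover}, that is, a set $J\subseteq\{1,\ldots,n\}$ such that each element lies in $S_j$ for exactly one $j\in J$. X3C is NP-complete \cite[problem SP2]{Garey}, and this is the only result from the literature that we use.

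\begin{theorem}\label{main}
Fix $0\le p<1$, $q\ge1$, $\lambda>0$ and $\epsilon\ge0$, with $\epsilon=0$ if $p=0$. Then problem (\ref{smooth}) is strongly NP-hard. It is NP-hard even when $A$ is a $0$-$1$ matrix and every entry of $b$ equals a positive integer $M$ that depends only on the fixed parameters.
\end{theorem}

The proof rests on the familiar strict subadditivity of the penalty, which we record for
\[
\phi(t):=\frac{\lambda}{3}\left((|t|+\epsilon)^p-\epsilon^p\right).
\]

\begin{lemma}\label{sub}
For real numbers $u_1,\ldots,u_k$, we have $\sum_j\phi(u_j)\ge\phi(\sum_j u_j)$. The inequality is strict if at least two of the numbers are nonzero.
\end{lemma}

\begin{proof}
Since $\phi(0)=0$, equality holds if at most one $u_j$ is nonzero. Otherwise $U:=\sum_j|u_j|$ exceeds every $|u_j|$. The ratio $\phi(t)/t$ is strictly decreasing for $t>0$, by strict concavity if $p>0$, and because it equals $\lambda/(3t)$ if $p=0$. As $\phi(t)$ is a nondecreasing function of $|t|$,
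\[
\sum_j\phi(u_j)>\sum_j|u_j|\,\frac{\phi(U)}{U}=\phi(U)\ge\phi\Big(\sum_ju_j\Big).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Since $p<q$, we can fix a positive integer $M$ with $\phi(M)<M^q$. The function
\[
g(z):=|z-M|^q+\phi(z)
\]
is lower semicontinuous and coercive, so it attains its minimum $c$ at some point $z^*$. The choice of $M$ gives $c\le g(M)<g(0)$.

Given an instance of X3C, let $A_{ij}=1$ if $i\in S_j$ and $A_{ij}=0$ otherwise, and let $b=(M,\ldots,M)^T$. Every $S_j$ has three elements, so
\begin{equation}\label{split}
F(x):=f(x)-n\lambda\epsilon^p=\sum_{i=1}^m h_i(x),\qquad
h_i(x):=\Big|\sum_{j:\,i\in S_j}x_j-M\Big|^q+\sum_{j:\,i\in S_j}\phi(x_j).
\end{equation}
By Lemma \ref{sub}, each element $i$ satisfies
\begin{equation}\label{row}
h_i(x)\ \ge\ g\Big(\sum_{j:\,i\in S_j}x_j\Big)\ \ge\ c.
\end{equation}
If two or more of the $x_j$ with $i\in S_j$ are nonzero, the first inequality is strict. If none is nonzero, the second is strict, because $g(0)>c$. Hence $F(x)\ge mc$ for all $x$, and equality forces the support of $x$ to be an exact cover.

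Conversely, suppose that $J$ is an exact cover. Setting $x_j=z^*$ for $j\in J$ and $x_j=0$ otherwise makes every $h_i(x)$ equal to $g(z^*)=c$. Thus $\min F=mc$, and the support of every global minimizer is an exact cover.

To decide X3C, it is therefore enough to find any global minimizer of $f$ and test whether its support is an exact cover. All entries of $A$ and $b$ lie in the fixed set $\{0,1,M\}$, so the NP-hardness is strong.
\end{proof}

\noindent{\bf Remark 1}\, The case $\epsilon=0$ gives Theorems 3 and 5 of the arXiv version of \cite{CGWY}, and the case $\epsilon>0$ gives its Theorem 6. The reductions there recover a partition from linear equations in the nonzero entries of $x$. Those entries must then have a common value, which is why uniqueness of the scalar minimizer is proved. Here we only need to know that $0$ does not minimize $g$.

\section{The hardness persists at finite precision}

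Minimizers and optimal values of (\ref{smooth}) may be irrational, so one may ask whether Theorem \ref{main} depends on exact arithmetic. It is known that it does not: hardness is proved in \cite{CGWWYY,CYW} even for errors that grow with the dimensions. For a constant error, the instances above give a direct proof, in which the support is replaced by the set of entries exceeding $M/2$.

\begin{theorem}\label{approx}
For parameters as in Theorem \ref{main}, the following statements hold.
\begin{description}
\item{(1)} It is strongly NP-hard to find a point $x$ with $f(x)<\min f+\lambda/4$.
\item{(2)} If the parameters are rational, it is strongly NP-hard, under many-one reductions, to decide whether $\min f\le T$ for given rational $A$, $b$ and $T$.
\end{description}
\end{theorem}

\begin{proof}
As $K\to\infty$, the ratio $\phi(K)/K$ tends to $0$. The difference $2\phi(K)-\phi(2K)$ equals $\lambda/3$ if $p=0$. If $p>0$, it is asymptotic to $\frac{\lambda}{3}(2-2^p)K^p$ and so tends to infinity. We can thus fix a positive integer $K$ such that
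\begin{equation}\label{K}
\kappa:=\phi(K)/K\le1\qquad\mbox{and}\qquad 2\phi(K)-\kappa\ge\phi(2K)+\lambda/4.
\end{equation}
These conditions imply $\phi(2K)<2K\le(2K)^q$, so we may use the construction of Section 2 with $M=2K$.

Suppose that $J(x):=\{j:x_j>K\}$ is not an exact cover. Then some element $i$ is covered at least twice or not at all. In the first case, $h_i(x)\ge2\phi(K)$. In the second case, every $x_j$ with $i\in S_j$ is at most $K$, and hence $\phi(x_j)\ge\kappa x_j$. (This is trivial for $x_j\le0$, and otherwise follows because $\phi(t)/t$ decreases.) Writing $s=\sum_{j:\,i\in S_j}x_j$ and $r=|s-2K|$, we obtain
\[
h_i(x)\ge r^q+\kappa s\ge r^q+\kappa(2K-r)\ge2\phi(K)-\kappa,
\]
where the last step uses $r^q\ge\max\{0,r-1\}\ge\kappa(r-1)$. In both cases, (\ref{K}) and $\phi(2K)=g(M)\ge c$ give $h_i(x)\ge c+\lambda/4$. Applying (\ref{row}) to the other elements, we conclude that
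\begin{equation}\label{gap}
F(x)\ge mc+\lambda/4\quad\mbox{unless $J(x)$ is an exact cover.}
\end{equation}

(1) Let $f(x)<\min f+\lambda/4$. If an exact cover exists, then $\min F=mc$, and (\ref{gap}) shows that $J(x)$ is an exact cover. Testing $J(x)$ therefore decides X3C.

(2) Put $v=mc+n\lambda\epsilon^p$. Then $\min f=v$ if an exact cover exists, and $\min f\ge v+\lambda/4$ otherwise. It remains to compute a threshold between these values. We have $z^*\in[0,M]$, because $g(z)>g(0)$ for $z<0$ and $g(z)>g(M)$ for $z>M$. Rounding $z^*$ down to a multiple of $1/N$ does not increase $\phi$, so it increases $g$ by at most $qM^{q-1}/N$. Thus we can estimate $v$ within $\lambda/32$ in polynomial time, by evaluating $\epsilon^p$ and the values of $g$ at $O(m)$ grid points to $O(\log(m+n))$ bits. Add $\lambda/8$ to the estimate, and let $T$ be the nearest multiple of $\lambda/16$. Then $v<T<v+\lambda/4$, so $\min f\le T$ if and only if an exact cover exists. The number $T$ has bounded denominator and magnitude $O(m+n)$, as strong NP-hardness requires.
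\end{proof}

Thus, for each admissible choice of the parameters, both exact and approximate minimization are already hard for $0$-$1$ matrices with three ones per column and a constant right-hand side.

\end{document}
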